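\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\simil}{\operatorname{sim}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak g}
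\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[A short proof of Loh's theorem]{A short proof of Loh's theorem on periods of strongly tempered hyperspherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loh has shown that thirteen families of period integrals, attached to hyperspherical varieties in the list of Mao, Wan and Zhang, are Eulerian and represent the $L$-functions predicted by relative Langlands duality. We give a simpler proof. Nine of the families are values of one Rankin--Selberg functional, two more follow from the expansion that unfolds it, and the last two are treated together. Root exchange is performed by an operator which alters the cusp form only at the ramified places.
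\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Relative Langlands duality and integral representations}
Much of what is known about automorphic $L$-functions comes from writing them as integrals of cusp forms. The duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} predicts where such integrals are to be found. Let $G$ be a split reductive group over a number field $k$ with adele ring $\A$, and let $\tau$ be a representation of $G^\vee$ such that $\tau\oplus\tau^\vee$ is hyperspherical. The dual variety is described by a quadruple $\mathcal D=(G,H,\rho_H,\iota)$, and for a cusp form $\varphi\in\pi$ the period
\begin{equation}\label{eq:period}
\cP_{\mathcal D}(\varphi,s;\Phi)=\int_{Z_{G,H}(\A)H(k)\bs H(\A)}\cC(\varphi)(h)\,\mathcal K(h,s;\Phi)\,dh,\qquad Z_{G,H}=(Z_G\cap H)^\circ,
\end{equation}
should represent $L(s,\pi,\tau)$. Here $\cC(\varphi)$ is the degenerate Whittaker coefficient attached to $\iota$, and $\mathcal K$ is a product of theta series, Eisenstein series and characters. There may be a second complex variable $w$.

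Mao, Wan and Zhang \cite{MWZ} listed these quadruples. For the outstanding cases Loh \cite{Loh} wrote down thirteen families of integrals and confirmed the prediction. Our purpose is to give a simpler proof of his theorem.

\subsection{Main result}
Let $\pi_n$, $\tau_n$ and $\sigma_n$ denote irreducible cuspidal representations of $\GL_n$, $\GSpin_{2n+1}$ and $\GSO_{2n}$. Each of $\Pi,\Pi'$ stands for any $\pi_n$ or $\tau_n$ with $n\ge2$, and $\chi,\mu$ are Hecke characters. Table~\ref{tab:main} sorts Loh's families, with his hypotheses, into eight types. The integrals are written out in \S\ref{sec:def}.

\begin{table}[ht]
\caption{The periods and their $L$-functions.}\label{tab:main}
\begin{tabular}{llll}
\hline
Type & $L(s,\pi,\tau)$ & Conditions & In \cite{Loh}\\ \hline
(P1) & $L(s,\tau_n\times\pi_2)$ & $n\ge3$ & \S5.3\\
(P2) & $L(s,\Pi\times\mu)L(w,\Pi\times\chi)$ & & \S5.4\\
(P3) & $L(w,\pi_2)L(s,\Pi\times\pi_2)$ & & \S5.6\\
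(P4) & $L(w,\Pi\times\pi_2)L(s,\Pi'\times\pi_2)$ & & \S5.6\\
(P5) & $L(s,\tau_2\times\pi_n)$ & $n\ge4$ & \S5.3\\
(P6) & $L(s,\tau_n\times\pi_3)$ & $n\ge2$, $\omega_{\tau_n}\omega_{\pi_3}=1$ & \S5.3\\
(P7) & $L(s,\sigma_4,\Spin)L(w,\sigma_4,\mathrm{std})$ & $\omega_{\sigma_4}=1$ & \S5.5\\
(P8) & $L(s,\sigma_5,\Spin)$ & & \S5.5\\ \hline
\end{tabular}
\end{table}

\begin{thm}[{\cite[Theorem 1.1]{Loh}}]\label{thm:main}
Let $\cP_{\mathcal D}$ be one of the periods \textup{(P1)--(P8)}.
\begin{enumerate}
\item[(a)] It converges absolutely away from the poles of its Eisenstein series. For $\Re s,\Re w\gg0$ (for \textup{(P2)}, for $\Re s\gg0$ and $\Re(w-s)>1$) it factors through the Whittaker model and is Eulerian.
\item[(b)] Let $\pi$ be globally generic, and let the data be factorisable, and normalised spherical outside a finite set $S$ of places. In the same region,
\[
\cP_{\mathcal D}(\varphi,s;\Phi)=L^S(s,\pi,\tau)\prod_{v\in S}\cZ(W_v,s;\Phi_v),
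\]
with the local integrals $\cZ$ of Corollary~\ref{cor:euler}.
\end{enumerate}
\end{thm}

The proof rests on two observations. The first is that a root exchange only replaces $\varphi$ by another cusp form, which agrees with $\varphi$ outside $S$ (Lemma~\ref{lem:exchange}). The unipotent integrals that it usually produces therefore need neither be estimated nor computed.

The second concerns the order of integration. Once the inner variables are integrated out, (P1)--(P5) become values of one functional $\cI_s(\varphi,F)$, in which $F$ is an automorphic function on $\GL_2$ or $\GL_4$. We unfold and evaluate this functional once, for arbitrary $F$. It then remains to find the Whittaker function of $F$, which is a cusp form, an Eisenstein series or a theta lift. The type (P6) follows from the same lemmas, and (P7) and (P8) share one argument.

We quote no theorem about these periods. Apart from standard facts on cusp forms, Eisenstein series and the Weil representation, the inputs are the mirabolic Fourier expansion \eqref{eq:mirabolic} and the classical formulas collected in \S\ref{sec:classical}.

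\subsection{Organisation of paper}
Section~\ref{sec:hyper} gives the background and Section~\ref{sec:prelim} the notation. Section~\ref{sec:aux} treats root exchange and three auxiliary integrals. The periods are defined and unfolded in Section~\ref{sec:global}, and their unramified factors are computed in Section~\ref{sec:unr}. Section~\ref{sec:rel} names the sources of the arguments and compares the proof with Loh's.

\section{Hyperspherical varieties}\label{sec:hyper}

\subsection{Strongly tempered quadruples}
In a quadruple $(G,H,\rho_H,\iota)$, the map $\iota:\SL_2\to G$ is a homomorphism, $H$ is a reductive subgroup commuting with its image, and $\rho_H$ is a symplectic representation of $H$. The quadruples of Table~\ref{tab:main} are strongly tempered with distinguished polarised dual, which means that the dual quadruple is $(G^\vee,G^\vee,\tau\oplus\tau^\vee,1)$. This theory selects the integrals. The only part of it used below is that $H$ commutes with $\iota(\SL_2)$.

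\subsection{Rankin--Selberg integrals}
Several of these $L$-functions had integral representations before \cite{Loh}. Products of orthogonal and linear groups were treated by Ginzburg \cite{G90}, their $\GSpin$ analogues by Asgari, Cogdell and Shahidi \cite{ACS}, and $\GSp_4\times\GL_3$ by Bump \cite{Bump}. For the spin $L$-functions of $\GSO_{10}$ and $\GSO_8$ there are the integrals of Ginzburg \cite{G95} and of Ginzburg and Hundley \cite{GH}. Our model is the $\GL_n\times\GL_r$ integral of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and subgroups}\label{sec:notation}
Fix a nontrivial character $\psi$ of $k\bs\A$ and write $[R]=R(k)\bs R(\A)$. Reductive groups are split and pinned, with Borel subgroup $B=TN$, simple roots $\Delta=\{\alpha_i\}$ and root subgroups $x_\alpha$. For $\GL_r$ we write $N_r$ for $N$, and $g^*=w_r\,{}^tg^{-1}w_r$ with $w_r$ the antidiagonal permutation matrix. Put $n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$. Right translation is written $g\cdot\varphi$. If $g$ normalises a unipotent group or a subspace $\mathfrak v\subset\fg$, then $\delta_{\mathfrak v}(g)$ is the modulus of $\Ad(g)$ on it. For a parabolic $P$, $\delta_P$ refers to the unipotent radical.

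Outside $S$, the places are finite, $\psi_v$ has conductor $\cO_v$, and all data are fixed by the integral points. There, Schwartz functions are characteristic functions of the standard lattices, Whittaker functions have value $1$ at the identity, and groups of integral points have volume $1$. Unipotent groups $R$ have $\mathrm{vol}[R]=1$. We write $K$ for the standard maximal compact subgroup of the group of integration, with the measure for which the Iwasawa formula holds.

The group $\GSpin_{2n+1}$ has cocharacter basis $e_0^*,\dots,e_n^*$ and centre $Z=e_0^*(\mathbb G_m)$. Its simple roots are $\alpha_i=e_i-e_{i+1}$, where $e_{n+1}=0$. Its dual is $\GSp_{2n}(\C)$, whose standard representation has highest weight $e_1^*$ and whose similitude character $\simil$ is $e_0^*$. For $G=\GL_n$ or $\GSpin_{2n+1}$ and $r\le n$, let $m:\GL_r\to G$ be the embedding on $e_1^*,\dots,e_r^*$. In the second case let $V_r$ be the group with roots $e_i+e_j$, $i<j\le r$. Then $Z\,m(\GL_r)V_r$ is a Siegel parabolic of $\GSpin_{2r}\subset G$. We use three standard realisations, in which $e_0^*(z)$ is the scalar $z$:
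\begin{itemize}
\item $\GSpin_4=\{(g_1,g_2)\in\GL_2^2:\det g_1=\det g_2\}$, with $m(a)=(\diag(\det a,1),a)$ and $V_2=N_2\times1$;
\item $\pr:\GSpin_6\to\GL_4$, with $\pr m(a)=\diag(\det a,a)$ and $V_3$ filling the first row;
\item $\pr:\GSpin_5\cong\GSp_4\subset\GL_4$, with $\pr m(a)=\diag(\det a,a,1)$ and $V_2$ in the entry $(1,4)$. We pin $\GSp_4$ by the entries $(2,3)$ and $(3,4)$.
\end{itemize}
For $\GSO_{2n}$ we have $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n=e_{n-1}+e_n$.

\subsection{Representations and Eisenstein series}
Central characters and Hecke characters are taken unitary, since a twist only translates $s$ and $w$. By a cusp form we mean a smooth cuspidal function $\varphi$ on $[G]$ with a central character $\omega_\varphi$, all of whose derivatives are bounded. A family of cusp forms is \emph{bounded} if it is fixed by one open subgroup of $G(\A_{\mathrm{fin}})$ and each derivative is bounded uniformly on it. The translates of a cusp form by a compact set form such a family. Put
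\[
W_\varphi(g)=\int_{[N]}\varphi(ng)\,\psi\Big(\sum_{\alpha\in\Delta}n_\alpha\Big)\,dn,
\]
and define $W^-_\varphi$ in the same way with $\psi^{-1}$.

Two standard estimates hold uniformly in bounded families:
\begin{align}
|\varphi(p)|&\ll_M\delta_P(p)^{-M}&&(P\text{ a $k$-parabolic},\ p\in P(\A),\ M\ge0),\label{eq:decay}\\
|W_\varphi(t)|&\le\textstyle\prod_{\alpha\in\Delta}\Psi(\alpha(t))&&(t\in T(\A)).\label{eq:gauge}
\end{align}
Here and below, $\Psi$ is some bounded function $\A\to\mathbb R_{\ge0}$ that is compactly supported in $\A_{\mathrm{fin}}$ and rapidly decreasing at infinity. Thus $\int_{\A^\times}\Psi(a)|a|^\sigma d^\times a<\infty$ for $\sigma>1$. The estimate \eqref{eq:decay} is the rapid decrease of cusp forms \cite[\S I.2]{MW}. Indeed, if $\xi$ spans the top exterior power of the nilradical of $P$ and $\gamma\in G(k)$, then $\|\gamma p\,\xi\|=\delta_P(p)\|\gamma\xi\|\gg\delta_P(p)$, so every $\gamma p$ has height at least a fixed power of $\delta_P(p)$. The estimate \eqref{eq:gauge} follows from $W_\varphi(t\,x_\alpha(x))=\psi(-\alpha(t)x)W_\varphi(t)$, by invariance at the finite places and differentiation at the infinite ones.

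Let $Q_{r+1}=\GL_r\ltimes\mathbb G_a^r\subset\GL_{r+1}$ be the mirabolic subgroup. Suppose that $\phi$ is a smooth function on $[Q_{r+1}]$ whose constant terms along the standard maximal parabolics of $\GL_{r+1}$ vanish. The expansion of Piatetski-Shapiro and Shalika (see \cite{Sh} and \cite[Lecture 4]{Cog}) states that
\begin{equation}\label{eq:mirabolic}
\phi(p)=\sum_{\gamma\in N_r(k)\bs\GL_r(k)}W_\phi(\gamma p).
\end{equation}

For a Schwartz function $\Phi$ on $\A^r$, the mirabolic Eisenstein series is
\[
E_r(g,s,\chi)=|\det g|^s\int_{[\mathbb G_m]}\sum_{\xi\in k^r\smallsetminus0}\Phi(a\xi g)\chi(a)|a|^{rs}d^\times a\qquad(\Re s>1).
\]
It is the Eisenstein series of the section $f_r(g,s,\chi)=|\det g|^s\int_{\A^\times}\Phi((0,\dots,0,a)g)\chi(a)|a|^{rs}d^\times a$, and its continuation has moderate growth away from its poles. Every series has its own Schwartz function, which we omit from the notation.

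\subsection{Theta lifts}\label{sec:theta}
For $l=1$ let $L=\GL_2\times\GL_2$, and for $l=2$ let $L=\GL_4$. Then $L$ acts on the quadratic space $k^2\otimes k^2$, resp.\ $\wedge^2k^4$, with similitude $\nu(h)=\det h_1\det h_2$, resp.\ $\det h$. Put $u(x)=(1,n(x))$, resp.\ $\left(\begin{smallmatrix}I_3&x\\&1\end{smallmatrix}\right)$. The Weil representation of $\{(g,h)\in\GSp_{2l}\times L:\simil(g)=\nu(h)\}$ acts on Schwartz functions on $\Mat_{l+1,2l}(\A)$. For $h=(a,\diag(c,d))$, resp.\ $\diag(a,d)$, with $a\in\GL_{l+1}$, it satisfies
\begin{equation}\label{eq:weil}
\begin{aligned}
\Omega(g,h)\Phi(\xi)&=|\det(da)|^{-l}|\nu(h)|^{l(l+1)/2}\,\Phi((da)^{-1}\xi g),\\
\Omega(1,u(x))\Phi(\xi)&=\psi(x\cdot\Gamma(\xi))\,\Phi(\xi).
\end{aligned}
\end{equation}
Here $\Gamma(\xi)=(\xi_1,\xi_2)$, resp.\ $\big((\xi_2,\xi_3),(\xi_3,\xi_1),(\xi_1,\xi_2)\big)$, lists the symplectic products of the rows of $\xi$. The form is normalised so that the first two rows of $\xi_0=(0\ I_{l+1})$ have product $1$. The theta lift of a cusp form $\phi$ on $\GSp_{2l}$ is
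\[
\theta(\phi)(h)=\int_{\Sp_{2l}(k)\bs\{g:\ \simil(g)=\nu(h)\}}\phi(g)\sum_{\xi\in\Mat_{l+1,2l}(k)}\Omega(g,h)\Phi(\xi)\,dg .
\]
It has moderate growth on $[L]$, because $\phi$ decreases rapidly. Its central character is $\omega_\phi$ in each variable if $l=1$, and $\omega_\phi^2$ if $l=2$.

\subsection{Degenerate Whittaker coefficients}\label{sec:degenerate}
For $I\subset\Delta$ let $\ell_I$ be the linear form on $\fg$ that adds the coordinates of the roots in $I$, and put $\psi_I(u)=\psi(\ell_I(\log u))$. If $\psi_I$ is a character of a unipotent group $R$, put
\[
\varphi_{R,I}(g)=\int_{[R]}\varphi(ug)\psi_I(u)\,du .
\]
A rational cocharacter $\eta$ of $T$ with $\alpha(\eta)=2$ for all $\alpha\in I$ defines a grading $\fg=\bigoplus\fg_c$, and $\ell_I$ is supported on $\fg_2$. The space $\fg_1$ carries the alternating form $\langle X,Y\rangle=\ell_I([X,Y])$. For each isotropic subspace $\fl\subset\fg_1$, the function $\psi_I$ is a character of the group
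\[
U(\eta,\fl)=\exp(\fl\oplus\fg_{>1}).
\]

In all our cases $\iota$ is principal in the Levi subgroup of some $I$. Let $\eta_0$ be its cocharacter, and put $U=\exp\fg_{\ge1}$. If $\fg_1=0$, then $\cC(\varphi)=\varphi_{U,I}$ is the Bessel coefficient. Otherwise we fix a polarisation $\fg_1=\fx\oplus\fy$ and a Schwartz function $\Phi$ on $\fx(\A)$, and $\cC(\varphi)$ is the Fourier--Jacobi coefficient
\[
\cC(\varphi)(h)=\int_{[U]}\varphi(uh)\sum_{\xi\in\fx(k)}\Omega(uh)\Phi(\xi)\,du .
\]
The Weil representation $\Omega$ of $UH$ is normalised as in \cite{Loh}. For $X\in\fx$, $u\in U(\eta_0,\fy)$ and $h\in H$ stabilising $\fy$, it satisfies
\begin{equation}\label{eq:heis}
\Omega(\exp X)\Phi(0)=\Phi(X),\qquad \Omega(u)\Phi(0)=\psi_I(u)\Phi(0),\qquad \Omega(h)\Phi(0)=\delta_\fy(h)^{1/2}\Phi(0).
\end{equation}
In this case the argument $\varphi$ of $\cC$ stands for the pair $(\varphi,\Phi)$, on which $H$ acts diagonally. A family of pairs is bounded if both components are. In both cases $\cC(\varphi)(hh')=\cC(h'\cdot\varphi)(h)$.

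\begin{lem}\label{lem:rapid}
The function $\cC(\varphi)$ is rapidly decreasing on $Z_{G,H}(\A)H(k)\bs H(\A)$.
\end{lem}
\begin{proof}
The theta series has moderate growth, so it suffices to bound $\varphi(uh)$ uniformly in $u\in U(\A)$. By reduction theory we may take $h=e^Yh_0$, with $h_0$ in a compact set and $Y\in X_*(T_H)\otimes\mathbb R$. We work modulo the centre of $G$, assume $Y\ne0$, and use the Killing form as inner product. Since $Y$ commutes with the $\mathfrak{sl}_2$ of $\iota$, in which $\eta_0$ is a commutator, $Y$ is orthogonal to $\eta_0$.

For a small fixed $\epsilon>0$, the vector $\eta=\eta_0+\epsilon Y/|Y|$ is positive on the roots of $U$. It is therefore dominant for a Borel subgroup $B'\supset TU$. Hence it is a nonnegative combination, with bounded coefficients, of the forms $\log\delta_P$ for the maximal parabolics $P\supset B'$. As $(\eta,Y)=\epsilon|Y|$, one of them satisfies $\delta_P(e^Y)\ge e^{c|Y|}$, with $c>0$ independent of $Y$. Now apply \eqref{eq:decay} to $h_0\cdot\varphi$.
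\end{proof}

\section{Root exchanges and auxiliary integrals}\label{sec:aux}

\subsection{Root exchange as a change of vector}
Call an operator $A$ on cusp forms (or from pairs to cusp forms) \emph{admissible} if it has three properties:
\begin{itemize}
\item it is a product of operators $A_v$, each an integral of right translations by $G(k_v)$;
\item for $v\notin S$, the operator $A_v$ leaves spherical vectors unchanged;
\item it takes bounded families to bounded families.
\end{itemize}
Composites of admissible operators are admissible. If $W_\varphi=\prod_vW_v$, then
\begin{equation}\label{eq:factor}
W_{A\varphi}=\prod_{v\in S}A_vW_v\prod_{v\notin S}W_v .
\end{equation}

\begin{lem}\label{lem:exchange}
Fix $I$ and $\eta$, and suppose that $\fg_1=\fr\oplus\fx\oplus\fy$, where $\fr$ is the radical of $\langle\,,\rangle$. Suppose that $\fx$ is abelian, that $\fy$ is isotropic, and that they have bases of Chevalley root vectors which are dual up to sign. Then there is an admissible $A$ such that
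\[
\varphi_{U(\eta,\fr+\fx),I}(g)=\delta_\fx(g)\,(A\varphi)_{U(\eta,\fr+\fy),I}(g)
\]
for every $g\in G(\A)$ that centralises $\eta$ and preserves $\fx$, $\fy$ and the pairing between them.
\end{lem}
\begin{proof}
Write $\varphi_\fl$ for $\varphi_{U(\eta,\fl),I}$. By left invariance under $\exp\fx(k)$, the Fourier coefficients of the function $Y\mapsto\varphi_\fr(\exp(Y)g)$ on $[\fy]$ are the numbers $\varphi_{\fr+\fy}(\exp(\xi)g)$, $\xi\in\fx(k)$. So their sum is $\varphi_\fr(g)$. Integrating over $[\fx]$ gives
\begin{equation}\label{eq:exch}
\varphi_{\fr+\fx}(g)=\int_{\fx(\A)}\varphi_{\fr+\fy}(\exp(X)g)\,dX=\delta_\fx(g)\int_{\fx(\A)}\varphi_{\fr+\fy}(g\exp X)\,dX .
\end{equation}
For $Y\in\fy$ let $\mathrm e(Y)$ be the product, in a fixed order, of the root elements with the coordinates of $Y$. Choose a smooth compactly supported function $b=\prod b_v$ on $\fy(\A)$, with each $b_v$ of integral $1$ and $b_v=1_{\fy(\cO_v)}$ for $v\notin S$. Put
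\[
\varphi^X=\int_{\fy(\A)}b(Y)\psi(\langle X,Y\rangle)\,\mathrm e(Y)\cdot\varphi\,dY,\qquad
A\varphi=\int_{\fx(\A)}\exp(X)\cdot\varphi^X\,dX .
\]
As a Fourier transform, $X\mapsto\varphi^X$ is compactly supported at the finite places. At infinity it decreases rapidly, in the supremum norm of each derivative. Translation by $\exp X$ increases these norms at most polynomially. So $A$ is defined and preserves bounded families. At $v\notin S$, on a spherical vector, the $Y$-integral is multiplication by $1_{\fx(\cO_v)}(X)$, and so $A_v$ fixes the vector. Thus $A$ is admissible.

Moving $\mathrm e(Y)$ to the left gives $\varphi_{\fr+\fy}(g\exp(X)\mathrm e(Y))=\psi(-\langle X,Y\rangle)\varphi_{\fr+\fy}(g\exp X)$. Hence $(A\varphi)_{\fr+\fy}(g)$ is the last integral in \eqref{eq:exch}.
\end{proof}

\begin{lem}\label{lem:FJ}
In the Fourier--Jacobi case, the operator $A\varphi=\int_{\fx(\A)}\Phi(X)\exp(X)\cdot\varphi\,dX$ is admissible. For every $h\in H(\A)$ stabilising $\fy$,
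\[
\cC(\varphi)(h)=\delta_\fy(h)^{-1/2}(A\varphi)_{U(\eta_0,\fy),I}(h).
\]
\end{lem}
\begin{proof}
Admissibility follows as before. Put $U'=U(\eta_0,\fy)$. By \eqref{eq:heis} the theta series is the sum of $\Omega(\gamma uh)\Phi(0)$ over $\gamma\in U'(k)\bs U(k)$. Thus
\[
\cC(\varphi)(h)=\int_{U'(\A)\bs U(\A)}\varphi_{U',I}(uh)\,\Omega(uh)\Phi(0)\,du .
\]
Replace $u$ by $huh^{-1}$, which has Jacobian $\delta_\fy(h)^{-1}$, and use \eqref{eq:heis} again.
\end{proof}

\subsection{The Rankin--Selberg functional}\label{sec:RS}
Let $(G,H)$ be $(\GL_n,\GL_r)$ with $n>r$, or $(\GSpin_{2n+1},\GSpin_{2r})$ with $n\ge r$. Take $I=\{\alpha_j:j>r\}$, which corresponds to the orbit $[n-r,1^r]$, resp.\ $[2n-2r+1,1^{2r}]$. If $\fg_1\ne0$, let $\fy$ be spanned by its positive roots. For $\GL_n$ put $V_r=1$ and $e=(n-r-1)/2$. For $\GSpin_{2n+1}$ put $e=n-r$.

\begin{lem}\label{lem:poincare}
There is an admissible $A$, equal to the identity if $n=r$, such that for $a\in\GL_r(\A)$
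\[
\int_{[V_r]}\cC(\varphi)(u\,m(a))\,du=|\det a|^{-e}\sum_{\gamma\in N_r(k)\bs\GL_r(k)}W_{A\varphi}(m(\gamma a)).
\]
\end{lem}
\begin{proof}
Put $c_j=e_j(\eta_0)$ for $r<j\le n$. These numbers descend by steps of $2$, from $n-r-1$ to $r+1-n$ for $\GL_n$ and from $2(n-r)$ to $2$ for $\GSpin_{2n+1}$. If they are odd, first apply Lemma~\ref{lem:FJ}, which contributes $|\det a|^{-1/2}$. Next take the indices $j$ with $c_j\ge2$ in decreasing order. For each, apply Lemma~\ref{lem:exchange} with $\fr=0$ and
\[
\eta=\eta_0+(c_j-1)(e_1^*+\dots+e_r^*),\qquad \fx=\bigoplus_{i\le r}\fg_{e_j-e_i},\qquad\fy=\bigoplus_{i\le r}\fg_{e_i-e_{j+1}} .
\]
The first step starts from $UV_r$, or from $U(\eta_0,\fy)$ in the odd case. Each later step starts from the group with which the previous one ended, since only the listed roots cross the level $1$. Each step contributes $|\det a|^{-1}$.

We arrive at $|\det a|^{-e}(A\varphi)_{R,I}(m(a))$, where $R$ has all the positive roots except the $e_i-e_j$ with $i<j\le r+1$. Modulo $R$, these missing roots and $m(\GL_r)$ generate a copy of $Q_{r+1}$, which normalises $R$ and fixes $\psi_I$. The function $(A\varphi)_{R,I}$ is cuspidal on this copy. Indeed, its $i$-th constant term contains the integral over the radical of the $i$-th maximal parabolic of $G$, on which $\psi_I$ is trivial. Now apply \eqref{eq:mirabolic}.
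\end{proof}

Write $g\in\GL_r(\A)$ as $nt\kappa$ by the Iwasawa decomposition, and put $a_i=t_i/t_{i+1}$, with $t_{r+1}=1$. A continuous function $F$ on $[\GL_r]$ has \emph{growth} $M$ if
\begin{equation}\label{eq:growth}
|F(nt\kappa)|\ll\prod_{i=1}^r\max(|a_i|,|a_i|^{-1})^M .
\end{equation}
Every function of moderate growth has some growth $M$. For such an $F$ with central character $\omega_F$, put $\omega=\omega_\varphi\omega_F$ and define
\[
\cI_s(\varphi,F)=
\begin{cases}
\int_{[\PGL_r]}\varphi(g)E_r(g,s,\omega)F(g)\,dg,&G=\GL_r,\\[3pt]
\int_{[\GL_r]}\cC(\varphi)(m(g))\,|\det g|^{s-1/2}F(g)\,dg,&G=\GL_n,\ n>r,\\[3pt]
\int_{Z(\A)\bs[\GSpin_4]}\cC(\varphi)(g_1,g_2)E_2(g_1,s,\omega)F(g_2)\,dg,&G=\GSpin_{2n+1},\ r=2 .
\end{cases}
\]
In the same three cases define a function on $\GL_r(\A)$ by
\[
\cU_s(a)=
\begin{cases}
|\det a|^s\,W_\varphi(a)\,\Phi((0,\dots,0,1)a),\\[2pt]
|\det a|^{s-(n-r)/2}\,W_{A\varphi}(m(a)),\\[2pt]
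|\det a|^{s-n+1}\int_{K_{\SL_2}}f_2(\kappa,s,\omega)\,W_{A((\kappa,1)\cdot\varphi)}(m(a))\,d\kappa,
\end{cases}
\]
where $A$ is the operator of Lemma~\ref{lem:poincare}.

\begin{lem}\label{lem:RS}
There is a constant $c$, depending only on $G$ and $r$, such that for $F$ of growth $M$ and $\Re s>M+c$,
\begin{equation}\label{eq:RS}
\cI_s(\varphi,F)=\int_{N_r(\A)\bs\GL_r(\A)}\cU_s(a)\,W_F^-(a)\,da .
\end{equation}
The integral converges absolutely even with $W_F^-$ replaced by the majorant in \eqref{eq:growth}.
\end{lem}
\begin{proof}
In the first case unfold $E_r$ to an integral over $Q_r(k)\bs\GL_r(\A)$, and insert \eqref{eq:mirabolic} for $\varphi$. In the second insert Lemma~\ref{lem:poincare}. In the third unfold $E_2$ along $Z\,m(\GL_2)V_2$, which has modulus $|\det a|$. The section contributes $|\det a|^sf_2(\kappa,s,\omega)$, and we insert Lemma~\ref{lem:poincare} for $(\kappa,1)\cdot\varphi$. Each time the result is the integral of $\cU_sF$ over $N_r(k)\bs\GL_r(\A)$. Integration over $[N_r]$ gives \eqref{eq:RS}.

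By \eqref{eq:gauge}, and by the decay of $\Phi$ in the first case,
\[
|\cU_s(nt\kappa)|\ll|\det t|^{\Re s-c_1}\prod_{i=1}^r\Psi(a_i),\qquad c_1=0,\ \tfrac{n-r}2,\ n-1\text{ respectively}.
\]
In the third case this holds with the absolute value inside the integral defining $\cU_s$. Since $|\det t|=\prod|a_i|^i$, the convergence follows, and it justifies the unfolding.
\end{proof}

\subsection{Two kernel integrals}
Let $\phi$ be a cusp form on $\GL_b$, let $c\ge b$, and let $\otimes$ be the Kronecker product. For $h\in\GL_c(\A)$ put
\[
\cE_{b,c}(\phi,z)(h)=\int_{[\PGL_b]}\phi(g^*)\,E_{bc}(h\otimes g,z,\omega_\phi^{-1})\,dg .
\]
Identify $k^{bc}$ with $\Mat_{b,c}(k)$ so that $h\otimes g$ acts by $\xi\mapsto(g^*)^{-1}\xi h$. Let $\xi_0=(0\ I_b)$, and let $P\subset\GL_c$ be the stabiliser of its row space.

\begin{lem}\label{lem:godement}
For $\Re z>1$ we have $\cE_{b,c}(\phi,z)(h)=\sum_{\gamma\in P(k)\bs\GL_c(k)}\phi_{\gamma h}(1)$, where
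\[
\phi_h=|\det h|^{bz}\int_{\GL_b(\A)}\Phi(g\xi_0h)\,|\det g|^{cz}\;g^{-1}\cdot\phi\;dg .
\]
The functions $\phi_h$ are uniformly bounded for $h$ in a compact set. If $\xi_0p=a\xi_0$, then $\phi_{ph}(1)=|\det p|^{bz}|\det a|^{-cz}\phi_h(a)$.
\end{lem}
\begin{proof}
Merge the integral over $[\mathbb G_m]$ in $E_{bc}$ with the one over $[\PGL_b]$, and replace $g$ by $g^*$. We obtain the absolutely convergent expression
\[
|\det h|^{bz}\int_{[\GL_b]}\phi(g)\sum_{\xi\ne0}\Phi(g^{-1}\xi h)\,|\det g|^{-cz}\,dg .
\]
If $\xi$ has rank less than $b$, its column space defines a proper parabolic, whose radical is a normal subgroup of the stabiliser of $\xi$. The orbit of $\xi$ then contributes zero, by cuspidality. The matrices of rank $b$ form free $\GL_b(k)$-orbits, represented by the $\xi_0\gamma$. This gives the formula. The integral of $|\Phi(g\xi_0h)|\,|\det g|^{c\Re z}$ converges because $c\Re z>b$, which gives the bound. The last assertion is the substitution $g\mapsto ga^{-1}$.
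\end{proof}

Now use the notation of \S\ref{sec:theta}. Let $V\subset\Sp_{2l}$ be trivial if $l=1$, and equal to $V_2$ if $l=2$.

\begin{lem}\label{lem:theta}
For $h\in L(\A)$ we have the absolutely convergent formula
\begin{equation}\label{eq:thetaW}
W^-_{\theta(\phi)}(h)=\int_{V(\A)\bs\{g:\ \simil(g)=\nu(h)\}}W_\phi^-(g)\,\Omega(g,h)\Phi(\xi_0)\,dg .
\end{equation}
\end{lem}
\begin{proof}
The maximal unipotent subgroup of $L$ is $N_{l+1}\ltimes\{u(x)\}$. By \eqref{eq:weil}, the integral over $x$ retains the $\xi$ with $\Gamma(\xi)=\Gamma(\xi_0)$. If $l=2$ and $\xi_3=0$, then $n^{-1}\xi$ does not depend on $n_{23}$, so these terms vanish on integration over $[N_3]$. The remaining $\xi$ have independent rows. By Witt's theorem they form the $\Sp_{2l}(k)$-orbit of $\xi_0$, with stabiliser $V(k)$.

The rule $\xi_0\tilde n=n\xi_0$ identifies $V\bs N_{\Sp_{2l}}$ with $N_{l+1}$, and it matches the generic characters. By \eqref{eq:weil}, $\Omega(g,nh)\Phi(\xi_0)=\Omega(\tilde n^{-1}g,h)\Phi(\xi_0)$. Unfold the orbit and replace $g$ by $\tilde ng$. The integrals over $[N_{l+1}]$ and $[V]$ then combine to give $W_\phi^-(g)$. All steps converge absolutely, because $\phi$ decreases rapidly.
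\end{proof}

\section{The global period integrals and their unfolding}\label{sec:global}

\subsection{The period integrals}\label{sec:def}
The first five types are values of $\cI$. We take $r=2$, except that $r=4$ in (P5).
\begin{enumerate}
\item[(P1)] $\cI_s(\varphi,\phi)$, for $\varphi\in\tau_n$ and $\phi\in\pi_2$.
\item[(P2)] $\cI_{(s+w)/2}(\varphi,F)$, for $\varphi\in\Pi$ and $F(h)=\chi(\det h)E_2(h,\frac{w-s+1}2,\chi\mu^{-1})$.
\item[(P3)] $\cI_s(\varphi,F)$, for $\varphi\in\Pi$ and $F(h)=\omega_\phi(\det h)\,\cE_{2,2}(\phi',\frac{2w+1}4)(h)$. Here $\phi\in\pi_2$ and $\phi'(g)=\omega_\phi^{-1}(\det g)\phi(g)$.
\item[(P4)] The result of applying $\cI_w(\varphi,\cdot)$ in the first variable and $\cI_s(\varphi',\cdot)$ in the second variable of $F=\theta(\phi)$. Here $\varphi\in\Pi$, $\varphi'\in\Pi'$, $\phi\in\pi_2$ and $l=1$.
\item[(P5)] $\cI_s(\varphi,F)$, for $\varphi\in\pi_n$ and $F=\theta(\phi)$. Here $\phi\in\tau_2$ and $l=2$.
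\end{enumerate}
The other three types are as follows.
\begin{enumerate}
\item[(P6)] Let $\varphi\in\tau_n$ and $\phi\in\pi_3$. For $n\ge3$ let $H_1=\GSpin_6$, with $\cC$ as in \S\ref{sec:RS}. For $n=2$ let $H_1=\GSp_4$ and $\cC(\varphi)=\varphi$. The period is
\[
\int_{Z(\A)\bs[H_1]}\cC(\varphi)(h)\,\cE_{3,4}(\phi,\tfrac{2s+1}4)(\pr h)\,dh .
\]
\item[(P7)] Let $G=\GSO_8$ and $I=\{\alpha_2\}$. The group $H=S(\GL_2\times\GSO_4)$ has maximal torus $\ker\alpha_2$. Its positive roots are $e_2+e_3$, from $\GL_2$, and $e_1\pm e_4$, from $\GSO_4$. The period is
\[
\int_{Z_G(\A)\bs[H]}\cC(\varphi)(g_1,g_2)\,E_2(g_1,s,1)\,\zeta_k(2w)E(g_2,f_w)\,dg .
\]
Here $f_w$ is any section induced from the $w$-th power of the modulus of the Siegel parabolic with radical $e_1-e_4$. Let $Q\subset H$ be the parabolic whose radical has the roots $e_2+e_3$ and $e_1-e_4$. The kernel is then the Eisenstein series along $Q$ of the section $f=f_2(\cdot,s,1)\,\zeta_k(2w)f_w$.
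\item[(P8)] Let $G=\GSO_{10}$ and $I=\{\alpha_2,\alpha_3,\alpha_4\}$. The group $H=\GL_2$ is embedded so that $\diag(a,d)\mapsto\diag(ad,aI_4,dI_4,1)$, with $N_2$ placed diagonally in the root groups of $e_2+e_5$ and $e_3+e_4$. The period is $\int_{[H]}\cC(\varphi)(h)f(h)\,dh$, where $f=|\det|^{s-1/2}$. We put $Q=H$.
\end{enumerate}
The spaces $\fy$ for (P7) and (P8) are given in Table~\ref{tab:D}. They are stable under $Q$.

\begin{rem}
Once the definitions of $\cE$ and $\theta$ are inserted, each period is a single integral of the form \eqref{eq:period}, and convergence refers to that integral. These are the integrals of \cite[\S\S5.3--5.6]{Loh}, and the kernels of $\cI_s$ are those of \cite[\S5.2.1]{Loh}. We have changed coordinates in two places. In (P4) and (P5) we use the argument of $\phi$, which is Loh's $g^*$, as the variable, and we permute and change the signs of coordinates to obtain \eqref{eq:weil}. In (P7) we have conjugated by the Weyl element $(e_1,e_2,e_3,e_4)\mapsto(e_1,-e_4,e_2,-e_3)$. Both changes translate the data by signed permutation matrices, which preserve factorisable and spherical data.
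\end{rem}

\subsection{Unfolding}

\begin{thm}\label{thm:unfold}
The periods \textup{(P1)--(P8)} converge absolutely away from the poles of their Eisenstein series. In the region of Theorem~\ref{thm:main} they equal the following absolutely convergent integrals.
\begin{enumerate}
\item[(a)] The periods \textup{(P1)--(P5)} are given by \eqref{eq:RS}, applied in both variables for \textup{(P4)}. The function $W_F^-(h)$ is $W_\phi^-(h)$ for \textup{(P1)}, it is \eqref{eq:thetaW} for \textup{(P4)} and \textup{(P5)}, and otherwise it is
\begin{align}
&\chi(\det h)\int_\A f_2\big(w_2n(x)h,\tfrac{w-s+1}2,\chi\mu^{-1}\big)\psi(-x)\,dx&&\text{for \textup{(P2)}},\label{eq:W2}\\
&\int_{\GL_2(\A)}W_\phi^-(hg^{-1})\,\omega_\phi(\det g)\,\Phi(g)\,|\det g|^{w+1/2}\,dg&&\text{for \textup{(P3)}}.\label{eq:W3}
\end{align}
\item[(b)] Let $r=\min(n,3)$, and take $A$ and $\phi_h$ from Lemmas~\ref{lem:poincare} and \ref{lem:godement}. The period \textup{(P6)} is
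\begin{equation}\label{eq:P6}
\int_K\int_{N_r(\A)\bs\GL_r(\A)}W_{A(\kappa\cdot\varphi)}(m(a))\,W^-_{\phi_{\pr\kappa}}(\diag(a,I_{3-r}))\,|\det a|^{s-\frac32-(n-r)}\,da\,d\kappa .
\end{equation}
\item[(c)] For an admissible $A$, the periods \textup{(P7)} and \textup{(P8)} are
\begin{equation}\label{eq:P78}
\int_Kf(\kappa)\int_{Z_{G,H}(\A)\bs T_H(\A)}W_{A(\kappa\cdot\varphi)}(t)\,\delta_B(t)^{-1/2}\Lambda(t)\,dt\,d\kappa .
\end{equation}
Here, with $a_i=\alpha_i(t)$, we have $\Lambda=|a_1|^w|a_3|^{s+w}|a_4|^s$ for \textup{(P7)} and $\Lambda=|a_1|^{2s}|a_5|^s$ for \textup{(P8)}.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel $\mathcal K$ in \eqref{eq:period} has moderate growth, so Lemma~\ref{lem:rapid} gives the first assertion. Where the Eisenstein series converge absolutely, the same argument applies to their majorants, and we may unfold them.

(a) We apply Lemma~\ref{lem:RS}. This is immediate for (P1), and Lemma~\ref{lem:theta} covers (P5). For (P4), apply the lemma in the second variable. By its last sentence the result still has growth $M$ in the first variable, so the lemma applies again. For (P3), Lemma~\ref{lem:godement} with $b=c=2$ shows that $F$ is bounded, and it gives \eqref{eq:W3}.

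For (P2), the Bruhat decomposition gives \eqref{eq:W2}. Put $M=\Re(w-s+1)/2>1$ and $y(nt\kappa)=|t_1/t_2|$. On a Siegel set $F$ is $O(y^M)$, and $y(\gamma g)\le\max(y(g),y(g)^{-1})$ for $\gamma\in\GL_2(k)$. Hence $F$ has growth $M$. The condition $\Re(s+w)/2>M+c$ is then $\Re s>c+\frac12$.

(b) The group $H_1(k)$ is transitive on the hyperplanes of $k^4$. Let $P_1\subset H_1$ be the stabiliser of the row space of $\xi_0$. By Lemma~\ref{lem:godement}, the period is the integral of $\cC(\varphi)(h)\phi_{\pr h}(1)$ over $Z(\A)P_1(k)\bs H_1(\A)$. The second factor is left invariant under $V_r(\A)$, and
\[
\phi_{\pr(m(a)\kappa)}(1)=|\det a|^{s+1/2}\phi_{\pr\kappa}(\diag(a,I_{3-r})),\qquad\delta_{P_1}(m(a))=|\det a|^2 .
\]
By \S\ref{sec:notation}, the group $P_1/ZV_r$ is $\GL_3$ if $n\ge3$ and $Q_3$ if $n=2$. Integrate over $[V_r]$ and insert Lemma~\ref{lem:poincare}. For $n=2$ we have $A=1$, so that expansion holds at every point of $G(\A)$. In both cases its sum runs over $N_3(k)\bs(P_1/ZV_r)(k)$. Unfolding this sum and integrating over $[N_3]$ gives \eqref{eq:P6}. As the $\phi_{\pr\kappa}$ are uniformly bounded, convergence follows from \eqref{eq:gauge}, as in Lemma~\ref{lem:RS}.

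(c) In (P7) we divide $G$ and $H$ by $Z_G$. In both cases the simple roots outside $I$ are then coordinates on $T_H$. Write $\Delta\smallsetminus I=\{\alpha\}\sqcup J$, with $\alpha=\alpha_3$ in (P7) and $\alpha=\alpha_1$ in (P8), and put $I'=I\cup\{\alpha\}$. The Levi subgroup of $Q$ has derived group $\SL_2$. Let $N'$ be its upper unipotent subgroup and $\beta^\vee$ its coroot, namely $(1,0,0,1)$, resp.\ $(0,1,1,1,1)$. Since $\alpha(\beta^\vee(b))=b^{-1}$, the Levi subgroup is $\SL_2\rtimes T'$, where $T'=T_H\cap\ker\alpha\cong\mathbb G_m^J$. With $R_Q$ the radical of $Q$, the period is
\[
\int_K\int_{[T']}f(t\kappa)\,\delta_Q(t)^{-1}\int_{[\SL_2]}\int_{[R_Q]}\cC(\kappa\cdot\varphi)(ugt)\,du\,dg\,dt\,d\kappa .
\]
We fix $\kappa$ and $t$, and transform the two inner integrals by following Table~\ref{tab:D}. Evaluating each $\eta$ on the roots $\pm e_i\pm e_j$ shows that every row starts from the group with which the previous row ended, provided that $R_Q$ is adjoined just before the expansion and $N'$ just after it.

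\begin{table}[ht]
\small
\caption{The unfolding of (P7) and (P8). An exchange is written $\fx\to\fy$. In the starred row $\fr=\mathrm{Lie}\,N'$, and in the other exchanges $\fr=0$.}\label{tab:D}
\begin{tabular}{lllll}
\hline
& $\eta$ & Operation & Roots & Factor\\ \hline
(P7) & $(0,1,-1,0)$ & Lemma~\ref{lem:FJ} & $\fy$: $e_1+e_2,\ e_1-e_3,\ e_2-e_4,\ -e_3-e_4$ & $|a_1a_3|^{-1}$\\[2pt]
& $\frac14(5,7,-1,-5)$ & expansion & $\fg_1$: $\alpha_3,\ e_1+e_3$ & \\[2pt]
& $\frac12(6,5,1,-3)$ & Lemma~\ref{lem:exchange} & $-e_3-e_4\ \to\ e_2+e_4$ & $|a_4|^{-1}$\\[2pt] \hline
(P8) & $(0,3,1,-1,-3)$ & Lemma~\ref{lem:FJ} & $\fy$: $e_1+e_3,\ e_1-e_4$ & $|a_1^2a_5|^{-1/2}$\\[2pt]
& $(2,3,1,-1,-3)$ & Lemma~\ref{lem:exchange} & $e_2-e_1,\ -e_1-e_5\ \to\ e_1-e_3,\ e_1+e_4$ & $|a_1^2a_5|^{-1}$\\[2pt]
& $(4,3,1,-1,-3)$ & expansion & $\fg_1$: $\alpha_1,\ e_1+e_5$ & \\[2pt]
& $\frac12(11,7,3,-1,-5)$ & Lemma~\ref{lem:exchange}${}^*$ & $-e_3-e_5\ \to\ e_2+e_5$ & $|a_5|^{-1}$\\[2pt]
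& $\frac12(13,9,5,1,-3)$ & Lemma~\ref{lem:exchange} & $-e_4-e_5\ \to\ e_3+e_5$ & $|a_5|^{-1}$\\[2pt] \hline
\end{tabular}
\end{table}

\emph{Step 1.} The rows above the expansion apply to every element of $Q(\A)$. Up to the listed factors, they turn the integral over $[R_Q]$ into $\varphi^1_{U(\eta,0),I}(gt)$. Here $\eta$ is the cocharacter of the expansion row, and $\varphi^1$ is the image of $\kappa\cdot\varphi$ under an admissible operator.

\emph{Step 2.} For this $\eta$, the space $\fg_1$ is abelian, and it is the standard representation of $\SL_2$ with lowest root $\alpha$. Put $R=U(\eta,\fg_1)$ and expand along $[\fg_1]$. The group $R$ contains the radical of the maximal parabolic attached to $\alpha$ as a normal subgroup, so the trivial character contributes zero. The other characters form one $\SL_2(k)$-orbit, in which the coordinate of $\alpha$ has stabiliser $N'(k)$. Therefore
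\[
\int_{[\SL_2]}\varphi^1_{U(\eta,0),I}(gt)\,dg=\int_{N'(k)\bs\SL_2(\A)}\varphi^1_{R,I'}(gt)\,dg
=\int_{\A^\times}\varphi^2_{RN',I'}(\beta^\vee(b)t)\,\delta_{N'}(\beta^\vee(b)t)^{-1}d^\times b,
\]
where $\varphi^2=\int_{K_{\SL_2}}\kappa'\cdot\varphi^1\,d\kappa'$.

To justify this, we bound $\varphi^1_{R,I'}(n\beta^\vee(b)t\kappa')$ for $n\in N'(\A)$ in two ways. The proof of \eqref{eq:gauge}, for the root $\alpha$, gives $\Psi(b^{-1})$. The maximal parabolic attached to $\alpha_2$ contains $RN'T$, and its modulus at $\beta^\vee(b)$ is a positive power of $|b|$. So \eqref{eq:decay} gives $O(|b|^{-M})$ for every $M$. The geometric mean of these bounds is integrable against $|b|^{-2}d^\times b$.

\emph{Step 3.} Apply the remaining rows, with $I'$ in place of $I$. They hold for all elements of $T_H(\A)$, because the paired roots add up to roots in $I$, which are trivial on $T_H$. In the starred row, $\mathrm{Lie}\,N'$ lies in the radical because $N'$ fixes $\ell_I$ and no two roots of $\fg_1$ add up to $\alpha$. We reach $\varphi^3_{N_J,I'}$, where $\varphi^3=A(\kappa\cdot\varphi)$ for an admissible $A$, and $N_J$ has all the positive roots outside $J$.

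\emph{Step 4.} Expand along $N/N_J=\mathbb G_a^J$. Cuspidality removes the degenerate characters, and $T'(k)$ permutes the others simply transitively. So $\varphi^3_{N_J,I'}(g)=\sum_{\gamma\in T'(k)}W_{\varphi^3}(\gamma g)$. This sum combines with the integrals over $[T']$ and $\A^\times$ into an integral over $T_H(\A)$.

It remains to multiply the character of $f$, the modulus $\delta_{N_H}^{-1}$ and the factors in the table:
\begin{align*}
\text{(P7)}:&\quad|a_3a_4|^s|a_1a_3|^w\cdot|a_1a_3a_4|^{-2}\cdot|a_1a_3a_4|^{-1},&&\text{while }\delta_B^{1/2}=|a_1a_3a_4|^3;\\
\text{(P8)}:&\quad|a_1^2a_5|^{s-1/2}\cdot|a_5|^{-1}\cdot|a_1^2a_5|^{-3/2}|a_5|^{-2},&&\text{while }\delta_B^{1/2}=|a_1|^4|a_5|^5 .
\end{align*}
Both products equal $\delta_B^{-1/2}\Lambda$. By \eqref{eq:gauge}, the integral \eqref{eq:P78} converges absolutely for large $\Re s$ and $\Re w$, which justifies Step 4.
\end{proof}

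\begin{cor}\label{cor:euler}
Let $\cZ(W_v,s;\Phi_v)$ be the integral of Theorem~\ref{thm:unfold} with $\A$ replaced by $k_v$, with $A$ replaced by $A_v$, and with all Whittaker functions, Schwartz functions and sections replaced by their factors at $v$. For factorisable data, in the region of Theorem~\ref{thm:main},
\[
\cP_{\mathcal D}(\varphi,s;\Phi)=\prod_v\cZ(W_v,s;\Phi_v).
\]
\end{cor}
\begin{proof}
The Whittaker functions of factorisable cusp forms are products, by the uniqueness of Whittaker models \cite{Sh}. By \eqref{eq:factor}, every integral in Theorem~\ref{thm:unfold} is then an absolutely convergent adelic integral of a product of local functions.
\end{proof}

This proves Theorem~\ref{thm:main}(a).

\begin{rem}
The last paragraph of the proof of Lemma~\ref{lem:exchange} uses only equivariance, so it is valid over $k_v$. Each exchange operator in $\cZ$ can therefore be written out as an integral over $\fx(k_v)$, which is how the local integrals are displayed in \cite[Corollary 5.5]{Loh}. In particular $\cZ$ does not depend on the auxiliary functions $b_v$.
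\end{rem}

\section{Unramified computation}\label{sec:unr}

\subsection{Classical formulas}\label{sec:classical}
Fix $v\notin S$, with uniformiser $\varpi$ and residue field of order $q$, and drop $v$ from the notation. Let $t_\pi$ be the Satake parameter of $\pi$. For a dominant cocharacter $\lambda$, let $V_\lambda$ be the representation of $G^\vee$ of highest weight $\lambda$, and let $\chi_\lambda$ be its character. For other $\lambda$ put $\chi_\lambda=0$. For $\GL_r$ we write $s_\lambda$. We use the following published results.

\emph{The Casselman--Shalika formula} \cite{CS}. For semisimple $\sigma\in G^\vee$, let $W_\sigma$ be the spherical Whittaker function, for $\psi$ or $\psi^{-1}$, with
\[
W_\sigma(\varpi^\lambda)=\delta_B^{1/2}(\varpi^\lambda)\chi_\lambda(\sigma).
\]
The Whittaker function $W$ of a spherical vector with Satake parameter $\sigma$ is $W(1)W_\sigma$.

\emph{The Godement--Jacquet formula} \cite[\S6]{GJ}. A spherical vector $W$ of an irreducible representation $\pi$ of $\GL_b(k_v)$ satisfies, for $\Re z\gg0$,
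\begin{equation}\label{eq:GJ}
\int_{\GL_b(k_v)\cap\Mat_{b,b}(\cO)}|\det g|^{z+(b-1)/2}\,g^{-1}\cdot W\,dg=L(z,\pi^\vee)\,W .
\end{equation}

\emph{The orthogonal branching rule} \cite[\S8.1]{GW}. The restriction of $V_\lambda$ from $\Spin_{2l+2}$ to $\Spin_{2l+1}$ is the multiplicity free sum of the $V_{\lambda'}$ with $\lambda_i-\lambda'_j\in\mathbb Z$ and
\begin{equation}\label{eq:interlace}
\lambda_1\ge\lambda_1'\ge\lambda_2\ge\dots\ge\lambda_l\ge\lambda_l'\ge|\lambda_{l+1}| .
\end{equation}

\emph{Two symmetric algebras} \cite{Brion,Leahy}. Let $\omega_i$ be the fundamental weights. For $\Spin_8$ and $\Spin_{10}$ respectively, we have as formal series of representations
\begin{align}
\sum_{a,b\ge0}\Sym^aV_{\omega_4}\otimes\Sym^bV_{\omega_1}\,X^aY^b&=\frac{\sum_{i,j,p\ge0}V_{i\omega_1+j\omega_3+p\omega_4}X^{j+p}Y^{i+j}}{(1-X^2)(1-Y^2)},\label{eq:sym8}\\
\sum_{a\ge0}\Sym^aV_{\omega_5}\,X^a&=\sum_{i,j\ge0}V_{i\omega_1+j\omega_5}X^{2i+j}.\label{eq:sym10}
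\end{align}

Finally we need the identities of Cauchy and Littlewood.

\begin{lem}\label{lem:cauchy}
Let $y=\diag(y_1,\dots,y_r)$ be small. The sum of $\chi_\lambda(t)s_\lambda(y)$ over the partitions $\lambda$ of length at most $\min(r,n)$ equals
\[
\frac1{\det(1-t\otimes y)}\quad\text{for }t\in\GL_n(\C),\qquad
\frac{\det(1-\simil(t)\wedge^2y)}{\det(1-t\otimes y)}\quad\text{for }t\in\GSp_{2n}(\C),\ r\le n+1 .
\]
\end{lem}
\begin{proof}
The first formula is \cite[I.(4.3)]{Mac}. We recall the proof of the second, since we need the boundary case $r=n+1$. By homogeneity, and by setting variables equal to zero, we may assume that $r=n+1$ and that $t\in\Sp_{2n}$ has eigenvalues $x_j^{\pm1}$. Put $X_j=x_j+x_j^{-1}$ and $Y_i=y_i+y_i^{-1}$, and let $D$ denote a Vandermonde determinant. By Cauchy's determinant formula, the matrix with rows $((Y_i-X_1)^{-1},\dots,(Y_i-X_n)^{-1},1)$ has determinant
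\[
\pm\frac{D(X)D(Y)}{\prod_{i,j}(Y_i-X_j)}=\pm D(X)D(y)\frac{\prod_{i<j}(1-y_iy_j)}{\det(1-t\otimes y)} .
\]
On the other hand, $(Y_i-X_j)^{-1}=\sum_{p\ge1}y_i^p(x_j^p-x_j^{-p})/(x_j-x_j^{-1})$. The Cauchy--Binet formula and Weyl's character formula therefore give the value $\pm D(X)D(y)\sum\chi_\lambda(t)s_\lambda(y)$. The constant term fixes the sign.
\end{proof}

\subsection{The unramified local integrals}
For diagonal $a\in\GL_r$ we have
\begin{equation}\label{eq:delta}
\delta_B^{1/2}(m(a))=\delta_{N_r}^{1/2}(a)\cdot
\begin{cases}|\det a|^{(n-r)/2},&G=\GL_n,\\ |\det a|^{n-r/2},&G=\GSpin_{2n+1}.\end{cases}
\end{equation}

\begin{lem}\label{lem:localRS}
Let $\varphi\in\Pi$. Suppose that the local factor of $W_F^-$ is $W_\sigma$, with $\sigma\in\GL_r(\C)$. Then the local factor of \eqref{eq:RS} is $\det(1-q^{-s}t_\Pi\otimes\sigma)^{-1}$.
\end{lem}
\begin{proof}
The operator $A_v$ fixes the spherical vector. By \eqref{eq:delta}, $\cU_s(\varpi^\lambda)$ vanishes unless $\lambda$ is a partition, and then it equals $C\,\delta_{N_r}^{1/2}(\varpi^\lambda)\chi_\lambda(t_\Pi)q^{-s|\lambda|}$. Here $C=1$ for $\GL_n$, while for $\GSpin_{2n+1}$
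\[
C=f_2(1,s,\omega)=(1-\simil(t_\Pi)\det\sigma\,q^{-2s})^{-1}.
\]
So the integral is $C\sum\chi_\lambda(t_\Pi)s_\lambda(q^{-s}\sigma)$, and Lemma~\ref{lem:cauchy} applies.
\end{proof}

The dual of $\GSp_{2l}$ is $\GSpin_{2l+1}(\C)$. It maps to $L^\vee$ by the diagonal $\GL_2\to\GL_2^2$ if $l=1$, and by the inclusion $\GSp_4\subset\GL_4$ if $l=2$. On derived groups this map is $\Spin_{2l+1}\subset\Spin_{2l+2}$.

\begin{lem}\label{lem:localtheta}
The local factor of \eqref{eq:thetaW} is $W_\sigma$, where $\sigma\in L^\vee$ is the image of the Satake parameter $t_\phi$.
\end{lem}
\begin{proof}
Both functions are spherical, so we may take $h$ diagonal. Write $g=\tilde nt\kappa$, with $t$ diagonal of similitude $\nu=\nu(h)$. We number rows and columns from the last one. Let $A_1,\dots,A_{l+1}$ be the diagonal entries of the matrix $da$ in \eqref{eq:weil}, and let $t_1,\dots,t_{l+1}$ be the last $l+1$ diagonal entries of $t$. Put
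\[
|A_i|=|\nu|^{1/2}q^{\lambda_i},\qquad|t_i|=|\nu|^{1/2}q^{\lambda_i'} .
\]
Then $\lambda$ and $(\lambda'_1,\dots,\lambda'_l)$ are the weights of $\Spin_{2l+2}$ and $\Spin_{2l+1}$ defined by $h$ and $t$, and $\lambda'_{l+1}=-\lambda'_l$.

The nonzero part of $(da)^{-1}\xi_0\tilde nt$ is triangular, with diagonal entries $t_i/A_i$ and further entries $n_{ij}t_j/A_i$ for $i>j$. We integrate its characteristic function against $\psi(\sum n_{i+1,i})$. The result vanishes unless $|t_i|\le|A_i|$ for $i\le l+1$ and $|A_{i+1}|\le|t_i|$ for $i\le l$. These conditions are exactly \eqref{eq:interlace}, and when they hold the result is $\prod_{i>j}q^{\lambda_i-\lambda'_j}$.

The scalar in \eqref{eq:weil} is $q^{-l\sum\lambda_i}$. The Iwasawa measure and $W_\phi^-(t)$ together give $q^{\sum(l+1-j)\lambda'_j}\chi_{\lambda'}(t_\phi)$. The three powers of $q$ multiply to
\[
q^{-\sum(l+1-i)\lambda_i}=\delta_B^{1/2}(h).
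\]
Every $t$ has similitude $\nu$, so scalars act by the same character in all the representations that occur. Hence the branching rule sums the $\chi_{\lambda'}(t_\phi)$ to $\chi_\lambda(\sigma)$.
\end{proof}

\begin{thm}\label{thm:unr}
For $v\notin S$, the integral $\cZ(W_v,s;\Phi_v)$ is the factor at $v$ of the $L$-function in Table~\ref{tab:main}.
\end{thm}
\begin{proof}
For (P1) this is Lemma~\ref{lem:localRS}. For (P4) and (P5), combine that lemma with Lemma~\ref{lem:localtheta}. For (P3), apply \eqref{eq:GJ} to $\pi_2\otimes\omega_{\pi_2}^{-1}=\pi_2^\vee$. It shows that the local factor of \eqref{eq:W3} is $L(w,\pi_2)W_{t_{\pi_2}}$, and Lemma~\ref{lem:localRS} applies again.

For (P2), the local factor of \eqref{eq:W2} is the Whittaker function of a spherical vector with parameter
\[
\sigma=\diag\big(\chi(\varpi)q^{(s-w)/2},\ \mu(\varpi)q^{(w-s)/2}\big).
\]
Its value at $1$ is $\iint\Phi(b,bx)\,\chi\mu^{-1}(b)|b|^{w-s+1}\psi(-x)\,dx\,d^\times b$. Only the units $b$ contribute, so this value is $1$. Now apply Lemma~\ref{lem:localRS} at $(s+w)/2$.

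For (P6), formula \eqref{eq:GJ} shows that the local factor of $W^-_{\phi_1}$ is $L(2s,\pi_3^\vee)W_{t_{\pi_3}}$. By \eqref{eq:delta}, applied to $\GSpin_{2n+1}$ and to $\GL_3$, the local factor of \eqref{eq:P6} is
\[
L(2s,\pi_3^\vee)\sum_\lambda\chi_\lambda(t_{\tau_n})\,s_\lambda(q^{-s}t_{\pi_3}),
\]
where $\lambda$ runs over the partitions of length at most $\min(n,3)$. Since $\omega_{\tau_n}\omega_{\pi_3}=1$, the matrix $\simil(t_{\tau_n})\wedge^2t_{\pi_3}$ is conjugate to $t_{\pi_3}^{-1}$. The numerator in Lemma~\ref{lem:cauchy} therefore cancels $L(2s,\pi_3^\vee)$.

For (P7) and (P8), the local factor of \eqref{eq:P78} is
\[
f(1)\sum_{\lambda\in X_*(T_H/Z_{G,H})}\chi_\lambda(t_{\sigma_n})\Lambda(\varpi^\lambda).
\]
In (P7) we have $f(1)=\zeta_v(2s)\zeta_v(2w)$, and the dominant $\lambda$ are the $i\omega_1+j\omega_3+p\omega_4$. This is the trace of \eqref{eq:sym8} at $X=q^{-s}$, $Y=q^{-w}$. In (P8) we have $f(1)=1$, and the dominant $\lambda$ are the $i\omega_1+j\omega_5$. Here $\omega_1(a)=\diag(a^2,aI_8,1)$, and $\omega_5(a)=\diag(aI_5,I_5)$ is the highest weight of $\Spin$. The similitudes of these cocharacters are $a^2$ and $a$, so \eqref{eq:sym10} also holds for $\GSpin_{10}$. Its trace at $X=q^{-s}$ is our sum.
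\end{proof}

Corollary~\ref{cor:euler} and Theorem~\ref{thm:unr} prove Theorem~\ref{thm:main}(b).

\section{Relation with earlier work}\label{sec:rel}

\subsection{Sources of the arguments}
Identity \eqref{eq:exch} is the root exchange lemma of Ginzburg, Rallis and Soudry \cite[Lemma 7.1]{GRS}. The idea of absorbing its integral into the automorphic form appears in \cite[Corollary 7.2]{GRS} and in Ginzburg--Soudry \cite[\S2.4]{GS}, where the new form comes from the Dixmier--Malliavin theorem. Lemma~\ref{lem:exchange} replaces that existence statement by a linear, factorisable and bounded operator, which can be used under an integral over $K$ and in an Euler product. Indexing a chain of exchanges by a moving cocharacter is the method of Gomez, Gourevitch and Sahi \cite{GGS}.

Lemmas~\ref{lem:poincare} and \ref{lem:RS} recast the classical unfoldings for $\GL_n\times\GL_r$ \cite{Cog} and for orthogonal groups \cite{G90,ACS}. Lemma~\ref{lem:godement} is the identity of Ginzburg--Soudry and Hazan \cite{Hazan}. Loh uses it in \cite[\S7.1]{Loh}, after his proof, to compare (P6) with the integrals of \cite{ACS,Bump}. Lemma~\ref{lem:theta} is the usual computation of the Whittaker coefficient of a theta lift, as in \cite{GRS97}. Reading the kernels as theta correspondences, for the glued periods in particular, is the point of view of \cite[\S\S2.2, 9]{MWZ}. The Fourier expansions for (P7) and (P8) follow those of \cite{GH,G95,Loh}.

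\subsection{Comparison with Loh's proof}
To our knowledge \cite{Loh} contains the only earlier proof of Theorem~\ref{thm:main}. It derives an unfolded integral for each of the thirteen families. The present arrangement removes four parts of that proof.
\begin{itemize}
\item Four orbit classifications and their fifteen stabilisers \cite[Lemmas 4.3, 4.4]{Loh} are replaced by the rank of a matrix in Lemma~\ref{lem:godement} and by Witt's theorem in Lemma~\ref{lem:theta}.
\item Five support statements for spherical Whittaker functions \cite[Lemma 6.4]{Loh} are replaced by the fact that $A_v$ fixes spherical vectors.
\item The tensor product rules and the generating series in up to six indices \cite[Lemmas 6.2, 6.3(a)--(c)]{Loh}, together with the torus integrals matched against them, are replaced by Lemma~\ref{lem:cauchy} and one branching rule.
\item The steps for $\GSO_8$ and $\GSO_{10}$ that are taken from \cite{GH,G95} are replaced by Table~\ref{tab:D} and Steps 1--4.
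\end{itemize}
Both proofs quote the decompositions \eqref{eq:sym8} and \eqref{eq:sym10}.

\end{document}
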